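\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\Gamma}
\newcommand{\Ka}{K^{\alpha}}

\begin{document}

\title{A short proof of global regularity for the
Birkhoff-Rott-$\alpha$ approximation of vortex sheet dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Bardos, Linshiz and Titi
that a self-avoiding $C^{n,\beta}$ vortex sheet keeps its regularity
for all times under the Birkhoff-Rott-$\alpha$ equation. The equation
is solved only in $C^1$, where it generates a smooth global flow.
Since this flow commutes with reparametrizations, every H\"older class
is inherited from the initial data, with no further estimate of the
integral operator. The proof covers closed and open sheets. At the
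endpoints of an open sheet it gives $C^{1,\beta}$ regularity, and we
show that more cannot hold there.
\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

The $\alpha$-models regularize the equations of incompressible flow by
transporting the vorticity with a velocity that is filtered at a length
scale $\alpha>0$. The inviscid member of the family is the
Euler-$\alpha$ model of Holm, Marsden and Ratiu \cite{HMR}. Vortex
sheets are a natural test for it. For the two-dimensional (2D) Euler
equations their motion is governed by the Birkhoff-Rott equation
\cite{B,R}, which is ill-posed, and whose analytic solutions can form
curvature singularities in finite time \cite{DR,CO}. Delort \cite{D}
constructed global weak solutions when the vorticity has one sign, but
his theorem does not say that the sheet remains a curve.

The 2D Euler-$\alpha$ equations behave much better. Oliver and Shkoller
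\cite{OS} solved them globally and uniquely for measure-valued
vorticity. The corresponding equation for a sheet, the
Birkhoff-Rott-$\alpha$ (BR-$\alpha$) equation, was studied numerically
in \cite{HNP}. Its global regularity in the H\"older spaces
$C^{n,\beta}$ is the main result of Bardos, Linshiz and Titi
\cite[Theorem~3]{BLT1}. Their proof, sketched in \cite{BLT1} and
completed in \cite{BLT2}, is the only one known to us. It shows that the
velocity is a locally Lipschitz function of the curve in $C^{1,\beta}$,
controls the distances between particles through the Lagrangian flow of
\cite{OS}, bounds the H\"older seminorm of the velocity gradient, and
then estimates the $C^{n,\beta}$ norms by induction on $n$.

In this paper we show that all the H\"older estimates, the induction and
the theory of \cite{OS} can be omitted. One pointwise bound on the
kernel makes BR-$\alpha$ a smooth ordinary differential equation in
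$C^1$, and one application of Gr\"onwall's inequality makes its flow
global. Moving along the sheet at time $t$ is the same as
reparametrizing the initial data. Hence the tangent vector at time $t$
is a smooth function of the reparametrized data, and is as regular as
they are.

The principle behind the last step is not new. It is that of the
``no loss, no gain'' theorem of Ebin and Marsden \cite{EM}, which was
given a general form in Sobolev spaces by Bruveris \cite{Br}. It is also
the parameter trick of Angenent \cite{A}, and we use the localized shifts
of Escher, Pr\"uss and Simonett \cite{EPS}. See \cite{P} for another use
of reparametrization invariance in nonlocal surface motion. The
functional setting for curves and the logarithmic Gr\"onwall argument
are familiar from vortex patches \cite{BC,MB}, and a double exponential
bound on particle distances appears in \cite{BLT1}. What we add is that
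the BR-$\alpha$ vector field is smooth already on $C^1$ curves with $L^p$
weights, which lets the principle give the whole theorem, endpoints
included. Our only outside tools are the expansions of a Bessel function
and the standard theorem on flows in Banach spaces.

One case of the statement in \cite{BLT1} needs a correction. If the sheet
has endpoints, $n\ge2$, and the H\"older norm is taken uniformly up to
the endpoints, the statement is false. Accordingly, \cite{BLT2} assumes
for $n\geq2$ that the sheet is closed. We prove the theorem for closed
sheets and all $n$, for open sheets and $n=1$, and for open sheets and
all $n$ away from the endpoints. We also show that the remaining case
fails for every initial curve.

Section~\ref{sec:BR} recalls the equation and the bound on its kernel.
Section~\ref{sec:flat} exhibits the obstruction at the endpoints on a
flat sheet. The theorem is stated and proved in Section~\ref{sec:reg}.

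\section{\label{sec:BR}Birkhoff-Rott-$\alpha$ equation}

In the 2D Euler-$\alpha$ model the vorticity $q$ is transported by the
velocity $\Ka*q$, where
\begin{equation*}
\Ka(z)=\frac{z^\perp}{2\pi|z|}
\left[\frac1{|z|}-\frac1\alpha K_1\!\left(\frac{|z|}{\alpha}\right)\right].
\end{equation*}
Here $z^\perp=(-z_2,z_1)$, and $K_1$ is the modified Bessel function of
the second kind of order one. A sheet $x(\G,t)\in\R^2$, parametrized by
its circulation $\G$, then obeys the BR-$\alpha$ equation
\begin{equation}\label{eq:BR}
\frac{\partial x}{\partial t}(\G,t)
=\int_I\Ka\bigl(x(\G,t)-x(\G',t)\bigr)\,d\G'.
\end{equation}
For an \emph{open} sheet $I=[\G_0,\G_1]$. For a \emph{closed} sheet $I$
is the circle $\R/(\G_1-\G_0)\mathbb{Z}$, and $|\G-\G'|$ denotes the
distance on it. In both cases the total circulation $\G_1-\G_0$ is
finite. This is the assumption of \cite{BLT1} that the vorticity density
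$1/|x_\G|$ is integrable with respect to arc length.

The series for $K_1$ (see \cite[\S3.71]{W}) has the form
$K_1(r)=r^{-1}+rE_1(r^2)\log r+rE_2(r^2)$, with $E_1,E_2$ entire and
$E_1(0)=1/2$. Therefore
\begin{equation}\label{eq:series}
\Ka(z)=z^\perp\bigl[A(|z|^2)\log|z|+B(|z|^2)\bigr],
\end{equation}
with $A,B$ entire and $A(0)=-1/(4\pi\alpha^2)$. In particular $\Ka$ is
continuous, with $\Ka(0)=0$. Set
\begin{equation*}
\Lambda(r)=1+\max\{0,-\log r\},\qquad r>0.
\end{equation*}
This function is nonincreasing, all its powers are integrable near $0$,
and $\Lambda(rr')\le\Lambda(r)\Lambda(r')$. The kernel is bounded, and
\begin{equation}\label{eq:kernel}
|\nabla^k\Ka(z)|\le C_k|z|^{1-k}\Lambda(|z|),\quad k\ge0,\ z\ne0.
\end{equation}
For $|z|\le1$ this follows by differentiating \eqref{eq:series}. For
$|z|\ge1$ we even have $|\nabla^k\Ka(z)|\le C_k|z|^{-1-k}$, because $K_1$
and its derivatives decay exponentially \cite[\S7.23]{W}.

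\section{\label{sec:flat}Endpoints of a flat vortex sheet with uniform
vorticity density}

Take $x_0(\G)=(\G,0)$ on $I=[0,1]$, and let
$f(r)=r[A(r^2)\log|r|+B(r^2)]$. By \eqref{eq:BR} and \eqref{eq:series},
the initial velocity of any solution is $(0,h(\G))$, where
$h(\G)=\int_{\G-1}^{\G}f(r)\,dr$. As $\G\to0^+$,
\begin{equation*}
h''(\G)=f'(\G)-f'(\G-1)=-\frac{\log\G}{4\pi\alpha^2}+O(1).
\end{equation*}
Thus $h'$ is not Lipschitz. Although $x_0$ is analytic, no solution
belongs to $C^1([-T,T];C^{2}(I))$, or even to $C^1([-T,T];C^{1,1}(I))$.
The H\"older regularity that can be expected at an endpoint is therefore
$C^{1,\beta}$ with $\beta<1$.

\section{\label{sec:reg}Global regularity for BR-$\alpha$ equation}

As in \cite{BLT1}, $C^{n,\beta}(I)$ is the space of maps $I\to\R^2$ with
$n$ bounded continuous derivatives, the last of which is uniformly
H\"older continuous with exponent $\beta$. Self-avoidance is measured by
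\begin{equation*}
|x|_*=\inf_{\G\ne\G'}\frac{|x(\G)-x(\G')|}{|\G-\G'|}.
\end{equation*}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<\beta<1$, and let $x_0\in C^{n,\beta}(I)$ satisfy
$|x_0|_*>0$. For every $T>0$, equation \eqref{eq:BR} has exactly one
solution
\begin{equation*}
x\in C^1\bigl([-T,T];C^1(I)\cap\{|x|_*>0\}\bigr)
\end{equation*}
with $x(\cdot,0)=x_0$. It is a $C^\infty$ function of $t$ with values in

\emph{(a)} $C^{n,\beta}(I)$, if the sheet is closed or if $n=1$;

\emph{(b)} $C^{n,\beta}(I')$ for every compact interval
$I'\subset(\G_0,\G_1)$, if the sheet is open.

In particular, if $x_0\in C^\infty(I)$, then $x$ is $C^\infty$ in
$(\G,t)$ away from the endpoints, if there are any.
\end{theorem}

The proof has three steps. We first show that the velocity is a smooth
function of the curve in $C^1$. We then show that its flow is global.
Finally, we read off the regularity from the invariance of the flow under
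reparametrization.

A reparametrization changes the measure $d\G'$, so we allow a weight in
the equation. Let $J$ be a compact interval or a circle, and put
$p=1/\beta\in(1,\infty)$. Let $X=C^1(J;\R^2)$, with norm
$\|x\|=\sup|x|+\sup|x_\G|$. The set $U=\{x\in X:|x|_*>0\}$ is open,
since $|x+y|_*\ge|x|_*-\|y\|$. For $x\in U$ and $\rho\in L^p(J)$ define
\begin{equation*}
F(x,\rho)(\G)=\int_J\Ka\bigl(x(\G)-x(\G')\bigr)\rho(\G')\,d\G'.
\end{equation*}
Equation \eqref{eq:BR} is $\partial_tx=F(x,1)$ with $J=I$. We abbreviate
$d=|\G-\G'|$ and $\delta y=y(\G)-y(\G')$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
\int_J\Lambda(d)\,|\rho(\G')|\,d\G'\le C\|\rho\|_{L^p},
\end{equation}
and the contribution of $\{d<\varepsilon\}$ tends to zero with
$\varepsilon$, uniformly in $\G$.

\bigskip\noindent\textit{Step 1.} We show that the vector field is smooth.

\begin{proposition}\label{prop:smooth}
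The map $F:U\times L^p(J)\to X$ is $C^\infty$.
\end{proposition}

\begin{proof}
Suppose that $g(\G,\G')$ is continuous on $J\times J$, that
$\partial_\G g$ exists and is continuous off the diagonal, and that
$|g|+|\partial_\G g|\le M\Lambda(d)$. Then $\int_Jg\rho\,d\G'$ is in $X$,
may be differentiated under the integral sign, and satisfies
\begin{equation}\label{eq:op}
\Bigl\|\int_Jg(\cdot,\G')\rho(\G')\,d\G'\Bigr\|\le CM\|\rho\|_{L^p}.
\end{equation}
Indeed, cutting off the diagonal shows that
$\int_J\partial_\G g\,\rho\,d\G'$ is a uniform limit of continuous
functions. By Fubini's theorem $\int_Jg\rho\,d\G'$ is a primitive of it,
and \eqref{eq:holder} gives the bound.

For $k\ge0$ and $y_1,\dots,y_k\in X$ consider
\begin{equation*}
g_k(x)[y_1,\dots,y_k]=\nabla^k\Ka(\delta x)[\delta y_1,\dots,\delta y_k].
\end{equation*}
Its derivative in $\G$ is the sum of
\begin{equation*}
\nabla^{k+1}\Ka(\delta x)[x_\G(\G),\delta y_1,\dots,\delta y_k]
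\end{equation*}
and of the $k$ terms obtained from $g_k$ by replacing one $\delta y_j$
with $\partial_\G y_j(\G)$. Since $|x|_*d\le|\delta x|\le\|x\|d$ and
$|\delta y_j|\le\|y_j\|d$, the bound \eqref{eq:kernel} gives
\begin{equation}\label{eq:gk}
d^{-1}|g_k|+|\partial_\G g_k|\le C\Lambda(d)\,\|y_1\|\cdots\|y_k\|,
\end{equation}
with $C$ locally uniform in $x\in U$. In particular $g_k$ extends
continuously by zero to the diagonal. By \eqref{eq:op},
\begin{equation*}
F_k(x):(y_1,\dots,y_k,\rho)\mapsto\int_Jg_k(x)[y_1,\dots,y_k]\,\rho\,d\G'
\end{equation*}
is a bounded multilinear map $X^k\times L^p\to X$.

For small $y\in X$, Taylor's formula gives, at each point off the
diagonal,
\begin{multline*}
g_k(x+y)-g_k(x)-g_{k+1}(x)[y,\cdot]\\
=\int_0^1(1-\theta)\,g_{k+2}(x+\theta y)[y,y,\cdot]\,d\theta.
\end{multline*}
The right-hand side obeys \eqref{eq:gk} with an extra factor $\|y\|^2$.
Hence, by \eqref{eq:op},
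\begin{equation*}
F_k(x+y)-F_k(x)-F_{k+1}(x)[y,\cdot]=O(\|y\|^2)
\end{equation*}
in the norm of multilinear maps. So each $F_k$ is Fr\'echet
differentiable with derivative $F_{k+1}$. It follows that $F_0$ is
$C^\infty$, and so is $F(x,\rho)=F_0(x)\rho$.
\end{proof}

\bigskip\noindent\textit{Step 2.} We construct the flow. Recall that a
$C^\infty$ vector field on an open subset $O$ of a Banach space has a
unique maximal integral curve through each point, and that its flow is a
$C^\infty$ map on an open subset of $\R\times O$ \cite[Chapter~IV]{L}.

\begin{proposition}\label{prop:flow}
For $(x_0,\rho)\in U\times L^p(J)$, the problem
$\partial_tx=F(x,\rho)$, $x(0)=x_0$, has a unique solution
$x(t)=S_t(x_0,\rho)$ in $U$. It exists for all $t\in\R$, and
$S:\R\times U\times L^p(J)\to U$ is $C^\infty$.
\end{proposition}

\begin{proof}
Apply the theorem just recalled to the field $(F,0)$ on $U\times L^p$.
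It remains to show that the solutions are global.

Two points $z,z'\neq0$ are joined, outside the open disc about $0$ of
radius $\min\{|z|,|z'|\}$, by a path of length at most
$\frac\pi2|z-z'|$. (Follow the segment, replacing any chord of the disc
by the shorter arc.) Thus \eqref{eq:kernel} with $k=1$ yields
\begin{equation*}
|\Ka(z)-\Ka(z')|\le C|z-z'|\bigl(\Lambda(|z|)+\Lambda(|z'|)\bigr).
\end{equation*}
Take $z=x(\G)-x(\sigma)$ and $z'=x(\G')-x(\sigma)$. Then
$\Lambda(|z|)\le\Lambda(|x|_*)\Lambda(|\G-\sigma|)$, and likewise for
$z'$. Integrating against $|\rho(\sigma)|\,d\sigma$ and using
\eqref{eq:holder}, we obtain
\begin{equation}\label{eq:lip}
|\delta F(x,\rho)|\le L\,\Lambda(|x|_*)\,|\delta x|,
\end{equation}
where $L=C\|\rho\|_{L^p}$ does not depend on $x$.

Along a solution, consider the continuous function
\begin{align*}
N(t)&=\sup_{\G\ne\G'}\Bigl|\log\frac{|\delta x|}{d}\Bigr|\\
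&=\max\bigl\{\log\sup|x_\G|,\,-\log|x|_*\bigr\}.
\end{align*}
Since $\Lambda(|x|_*)\le1+N$, inequality \eqref{eq:lip} gives
$\bigl|\partial_t\log|\delta x|\bigr|\le L(1+N)$. We integrate in time,
take the supremum over $\G\ne\G'$, and apply Gr\"onwall's inequality:
\begin{equation}\label{eq:N}
1+N(t)\le(1+N(0))\,e^{L|t|}.
\end{equation}
On a bounded time interval, therefore, $|x|_*$ is bounded below and
$\sup|x_\G|$ is bounded above. By \eqref{eq:lip} and the boundedness of
$\Ka$, the norm $\|\partial_tx\|$ is bounded as well. At a finite end of
its interval of existence the solution would thus converge in $X$ to a
point of $U$, and could be continued.
\end{proof}

With $J=I$ and $\rho=1$, this proves the existence and uniqueness
asserted in Theorem~\ref{thm:main}.

\bigskip\noindent\textit{Step 3.} We deduce the regularity. For a closed
sheet take $J=I$. For an open sheet, extend $x_0$ past each endpoint by
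its Taylor polynomial of degree $n$. The divided difference
$\int_0^1\partial_\G x_0(\G'+\theta(\G-\G'))\,d\theta$ is continuous in
$(\G,\G')$ and does not vanish on $I\times I$. So we can choose a compact
interval $J$, containing $I$ in its interior, on which still
$|x_0|_*>0$. In both cases $x_0\in U\cap C^{n,\beta}(J)$. Let $\rho$ be
the indicator function of $I$, and let $x(\cdot,t)=S_t(x_0,\rho)$. The
restriction of $x$ to $I$ is the solution of \eqref{eq:BR}.

If $\phi$ is a smooth orientation-preserving diffeomorphism of $J$, a
change of variables gives
$F(x\circ\phi,(\rho\circ\phi)\phi_\G)=F(x,\rho)\circ\phi$. By the
uniqueness in Proposition~\ref{prop:flow},
\begin{equation}\label{eq:equiv}
x(\cdot,t)\circ\phi=S_t\bigl(x_0\circ\phi,(\rho\circ\phi)\phi_\G\bigr).
\end{equation}

Fix $\bar\G\in I$. Choose $\chi\in C^\infty(J)$ equal to $1$ near
$\bar\G$, and equal to $0$ near the endpoints of $J$ and near any
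endpoint of $I$ other than $\bar\G$. (For a closed sheet $\chi\equiv1$
will do.) For $|a|\le\varepsilon$, with $\varepsilon$ small,
$\phi_a(\G)=\G+a\chi(\G)$ is a diffeomorphism of $J$. Put
\begin{equation*}
w(a)=\bigl(x_0\circ\phi_a,\,(\rho\circ\phi_a)(1+a\chi_\G)\bigr)
\in U\times L^p.
\end{equation*}
Differentiating \eqref{eq:equiv} in $\G$ at $\bar\G$, we arrive at the
key identity
\begin{equation}\label{eq:key}
x_\G(\bar\G+a,t)=H(t,w(a)),
\end{equation}
where $H(t,w)=(\partial_\G S_t(w))(\bar\G)$. The function $H$ is
$C^\infty$ on $\R\times U\times L^p$, because $S$ is $C^\infty$ and
$y\mapsto y_\G(\bar\G)$ is a bounded linear map on $X$.

The curve $w$ involves only the initial data. For $k\le n-1$, the
function
\begin{equation*}
\partial_a^k(x_0\circ\phi_a)=\chi^k\,(\partial_\G^kx_0)\circ\phi_a
\end{equation*}
and its $\G$-derivative contain at most $n$ derivatives of $x_0$, so they
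are $\beta$-H\"older in $(\G,a)$. Thus the first component of $w$ is a
$C^{n-1,\beta}$ curve in $X$. For the second component there are two
cases.

If $\bar\G$ is not an endpoint of $I$, then $\rho\circ\phi_a=\rho$, and
the second component is affine in $a$. Set $m=n$ in this case.

If $\bar\G$ is an endpoint, then $\rho\circ\phi_a$ is the indicator
function of the interval obtained from $I$ by moving that endpoint to
$\bar\G-a$. Hence
\begin{equation*}
\|\rho\circ\phi_a-\rho\circ\phi_b\|_{L^p}=|a-b|^{1/p}=|a-b|^\beta,
\end{equation*}
and the second component is $\beta$-H\"older in $a$. Set $m=1$ in this
case.

In both cases $w$ is of class $C^{m-1,\beta}$. Each derivative of $H$ is
locally Lipschitz, hence bounded and Lipschitz on the compact set
$[-T,T]\times w([-\varepsilon,\varepsilon])$. By \eqref{eq:key} and the
chain rule, for every $j\ge0$ the function $\partial_t^jx(\cdot,t)$ is
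bounded in $C^{m,\beta}([\bar\G-\varepsilon,\bar\G+\varepsilon])$,
uniformly for $|t|\le T$.

Covering $I$ in case (a), or $I'$ in case (b), by the interiors of
finitely many such intervals, we find that every $\partial_t^jx$ is
bounded in the space named in the theorem. By Taylor's formula in $t$,
the bound on $\partial_t^{j+2}x$ makes $\partial_t^jx$ differentiable
with values in that space, with derivative $\partial_t^{j+1}x$. This
proves Theorem~\ref{thm:main}. \qed

\bigskip
We remark that the obstruction of Section~\ref{sec:flat} is present for
every open sheet. Let $x_0\in C^2(I)$ with $|x_0|_*>0$, take $J=I$, and
let $v=F(x_0,1)$ be the initial velocity. Differentiate under the
integral sign and write
$\partial_\G x_0(\G)=\delta(\partial_\G x_0)+\partial_\G x_0(\G')$. The
second summand produces an exact derivative in $\G'$, so
\begin{multline*}
v_\G=F_1(x_0)[\partial_\G x_0,1]+\Ka\bigl(x_0-x_0(\G_0)\bigr)\\
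-\Ka\bigl(x_0-x_0(\G_1)\bigr).
\end{multline*}
The first term is $C^1$ by Step~1, and the third is $C^1$ near $\G_0$.
The second vanishes at $\G_0$, but by \eqref{eq:series} its modulus is
comparable to $(\G-\G_0)|\log(\G-\G_0)|$ nearby. Hence $v\notin C^2(I)$,
and for $n\ge2$ one can never replace $I'$ by $I$ in part (b).

\section{\label{sec:concl}Conclusions}

The global regularity theorem of \cite{BLT1,BLT2} follows from the
smoothness of the BR-$\alpha$ vector field in $C^1$, the a priori bound
\eqref{eq:N}, and the identity \eqref{eq:key}. The argument is the same
for all $n$ and $\beta$, and for closed and open sheets. It gives
smoothness in time at no extra cost. It uses nothing about the kernel
beyond its boundedness and \eqref{eq:kernel}, so it applies to any filter
whose kernel has these two properties.

The proof also accounts for the role of the endpoints. The flow depends
smoothly on the weight in $L^p$ for every $p>1$, and translating the
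indicator function of an interval is H\"older continuous in $L^p$ with
exponent exactly $1/p$. This yields $C^{1,\beta}$ regularity at the
endpoints for every $\beta<1$, which by Section~\ref{sec:flat} is the
full range.

\end{document}
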